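\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fn}[1]{\|#1\|_{\rm F}}

\title{Optimal Full Ranking without a Parametric Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ranking of $n$ players from partial pairwise comparisons when the winning probabilities are only assumed to be strongly stochastically transitive. We show that the minimax risk in Kendall's tau distance is governed by the Bhattacharyya distances between rows of the comparison matrix. This gives the optimal error exponent and the sharp threshold of exact recovery for each individual matrix, as well as the optimal polynomial rate whenever the rows are evenly spaced. We then give two polynomial-time algorithms that do not know the matrix. With at most one game per pair on average, the first is optimal up to logarithmic factors for evenly spaced matrices, with no smoothness assumption. For these matrices it closes the gap between the statistical and the known polynomial-time rates of estimating the winning probabilities. The second is designed for smooth models. It matches the exponent and the leading constant of an oracle that knows the model.
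\end{abstract}

\section{Introduction}

Suppose that $n$ players compete in pairs and that we want to order all of them from the results. The sharp theory of this problem has been built on parametric assumptions. Under the Bradley-Terry-Luce (BTL) model with evenly spaced skills, Chen, Gao and Zhang \cite{CGZ} found the minimax rate in Kendall's tau distance. It is exponential at a high signal-to-noise ratio and polynomial at a low one, a transition found earlier in the approximate ranking problem of \cite{Gao}. They left full ranking under general nonparametric models as an open direction.

The standard nonparametric model is strong stochastic transitivity (SST) \cite{SBGW}. A player of rank $a$ beats a player of rank $b$ with probability $M_{ab}$, where
\begin{equation}
M_{ab}+M_{ba}=1,\qquad M_{1b}\geq M_{2b}\geq\cdots\geq M_{nb}\qquad\text{for all }a,b.\label{eq:sst}
\end{equation}
That is, a better player does at least as well against every opponent. Each pair meets $\lambda$ times on average, and the rank vector $r^*$ is unknown.

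Most work on (\ref{eq:sst}) concerns the worst-case estimation of the winning probabilities in squared Frobenius norm. For $\lambda\leq1$ and up to logarithms, the minimax rate is $n/\lambda$ \cite{SBGW,MPW}. The best published polynomial-time guarantee is $n^{7/6}\lambda^{-5/6}$ \cite{LM,PCV}; see the survey \cite{CV}. The gap is known to disappear for Lipschitz matrices \cite{CM} and for matrices with finitely many values \cite{GCV}. These worst-case bounds do not determine how well the players of a given tournament can be ranked.

We answer this question first. Let $\R(M)$ be the minimax risk of full ranking for a given $M$. Let $J_{ab}$ be the Bhattacharyya distance between the distributions of the data before and after the players of ranks $a$ and $b$ are exchanged. Our first result is
\begin{equation}
\R(M)\asymp\begin{cases}
\frac1n\sum_{t=1}^{n-1}\exp\big(-(1+o(1))J_{t,t+1}\big), & \min_tJ_{t,t+1}\to\infty,\\[2pt]
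\rho, & J_{a,a+\rho}\asymp1\text{ uniformly in }a.
\end{cases}\label{eq:intro}
\end{equation}
No link function, skill parameter or smoothness is involved, and the first line needs no condition on the spacing of the players. It also yields the sharp threshold of exact recovery.

The estimators behind (\ref{eq:intro}) know $M$ and search over permutations. Our second result removes both restrictions when the rows of $M$ are evenly spaced. We propose an algorithm that alternates between regression and linear assignment. For $\lambda\le1$ it achieves
\begin{equation}
\E\fn{\wh M-M_{r^*r^*}}^2\lesssim\frac{n\log^4n}{\lambda},\qquad
\E\K(\wh r,r^*)\lesssim\R(M)\log^4n,\label{eq:intro2}
\end{equation}
where $\K$ is the Kendall's tau distance and the second bound is for probabilities bounded away from $0$ and $1$. This covers unknown link functions with jumps, cusps or singular continuous parts. Our third result is that for a smooth but unknown comparison function, a polynomial-time algorithm attains $\R(M)$ with the exact exponent, and with the exact constant in the polynomial and critical regimes. Knowledge of a smooth model is therefore of no first-order value for ranking.

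Let us mention some other related work. Kendall's tau rates for noisy sorting, where $M_{ab}\geq\frac12+\gamma$ for $a<b$, were obtained in \cite{BM,MWR,GCV}. Exact ranking was studied in \cite{SW,He}; the conditions of \cite{SW} involve row sums and are optimal in the worst case up to a constant. Monotone matrices permuted along a single axis were considered in \cite{MCL}.

Section \ref{sec:frame} sets up the problem and Section \ref{sec:rates} gives the minimax rates. Section \ref{sec:alg} presents the two algorithms. Section \ref{sec:disc} discusses the limits of the results, and Section \ref{sec:pf} contains the remaining proofs.

We use the following notation. We write $[n]=\{1,\dots,n\}$, and $\Sn$ is the set of permutations of $[n]$. The $a$th row of $M$ is $M_a$. For $\pi\in\Sn$, the matrices $M_{\pi\cdot}$ and $M_{\pi\pi}$ have entries $M_{\pi_ij}$ and $M_{\pi_i\pi_j}$. The $\ell_q$ norm is $\|\cdot\|_q$, with $\|\cdot\|=\|\cdot\|_2$, and $\fn{\cdot}$ is the Frobenius norm. The standard normal distribution function is $\Phi$. The letters $c,C$ denote positive constants that may change from line to line. We write $x\lesssim y$ for $x\leq Cy$, and $x\asymp y$ if also $y\lesssim x$.

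\section{A Nonparametric Framework of Full Ranking}\label{sec:frame}

\paragraph{The SST Model.} Let $n\geq2$, let $M\in[0,1]^{n\times n}$ satisfy (\ref{eq:sst}), and let $r^*\in\Sn$. We use the sampling scheme of \cite{SW}. Each pair $\{i,j\}$ has $L$ trials, and all trials are independent. In a trial, a game takes place with probability $p$, and then $i$ wins with probability $M_{r_i^*r_j^*}$. Put $\lambda=Lp$. When $L=1$ or $p=1$, this is also the design of \cite{CGZ}. Let $Y_{ij}$ be the number of wins of $i$ over $j$, set $Y_{ii}=\lambda/2$, and define
\[
Z=Y-\lambda M_{r^*r^*},\qquad W_i=\sum_{j}Y_{ij}.
\]
For the minimax rates we assume that, for a constant $\kappa>0$,
\begin{equation}
p\leq1-\kappa\qquad\text{or}\qquad\min_{a,b}M_{ab}\geq\kappa.\label{eq:kappa}
\end{equation}
This prevents a single trial from being conclusive. For $p\leq 1-\kappa$ it puts no restriction on $M$.

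\paragraph{Loss Function.} The Kendall's tau distance $\K(\wh r,r^*)$ is $1/n$ times the number of pairs ordered differently by $\wh r$ and $r^*$. By \cite{DG},
\begin{equation}
\K(\wh r,r^*)\leq\frac1n\sum_i|\wh r_i-r_i^*|.\label{eq:DG}
\end{equation}
As in \cite{CGZ}, the benchmark is defined separately for each model:
\[
\R(M)=\inf_{\wh r}\sup_{r^*\in\Sn}\E_{(M,r^*)}\K(\wh r,r^*).
\]
The infimum includes estimators that know $M$.

\paragraph{Regularity of the Comparison Matrix.} Let $\Lambda(M)$ be the smallest $\Lambda\geq1$ such that
\begin{equation}
\|M_a-M_{a+z}\|_q\leq\Lambda\big(\|M_b-M_{b+z}\|_q+\lambda^{-1/2}\big)\label{eq:reg}
\end{equation}
for $q\in\{1,2\}$, all $z\geq1$ and all $a,b\leq n-z$. A bounded $\Lambda(M)$ means that the players are evenly spaced. It is the counterpart of the condition $\theta_a-\theta_{a+1}\in[\beta,C_0\beta]$ that \cite{CGZ} imposes on the skills. We need it only for our first algorithm.

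For example, let $\lambda\leq1$ and $M_{ab}=F(\theta_a-\theta_b)$ with such skills, and put $\Theta=\theta_1-\theta_n$. Let $F$ be the distribution function of a symmetric law $\mu$, taking the midpoint value at jumps. Then $\Lambda(M)$ is bounded in terms of $C_0$ if $\mu$ is unimodal, or if $\mu$ is an \emph{arbitrary} symmetric law on $[-\Theta/4,\Theta/4]$. Indeed, for $C\leq z\leq cn$ we have, uniformly in $a$,
\[
\|M_a-M_{a+z}\|_q^q\asymp z\sum_Q\mu(Q)^q,
\]
where $Q$ runs over the cells of a grid of mesh $\beta z/2$ covering $[0,\Theta/4]$. The reason is that every cell meets $O(z)$ of the windows $[\theta_{a+z}-\theta_k,\theta_a-\theta_k]$, while each $Q$ or its mirror image lies inside at least $cz$ of them. For $z\leq C$ the norms are $O(1)$, and for $z\geq cn$ the triangle inequality applies. Translation invariance is not needed either, since $\Lambda$ stays bounded when each increment $M_{ak}-M_{a+1,k}$ is changed by a bounded factor.

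\section{Minimax Rates of Full Ranking}\label{sec:rates}

\subsection{Some Intuitions for the SST Model}

The Bhattacharyya distance between the $L$ trials of one pair under winning probabilities $u$ and $v$ is
\[
\B(u,v)=-L\log\Big(1-p+p\sqrt{uv}+p\sqrt{(1-u)(1-v)}\Big).
\]
Exchanging the players of ranks $a$ and $b$ therefore moves the law of the data by
\begin{equation}
J_{ab}=2\sum_{k\neq a,b}\B(M_{ak},M_{bk})+\B(M_{ab},M_{ba}).\label{eq:J}
\end{equation}
We write $J_t=J_{t,t+1}$. If all other ranks were known, these two players would be confused with probability about $e^{-J_{ab}}$.

It is not clear that this error can be achieved, because mistakes interact. Suppose that the $2\times2$ block of $M$ with rows $\{s,s+1\}$ and columns $\{t,t+1\}$ is constant except at one corner. On this block, exchanging both pairs costs no more than exchanging one. A large set of exchanges may thus cost only half of the sum of the individual costs. We will show that sets with such savings are too few to affect the exponent.

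\subsection{Results for the SST Model}

Let $\rho$ be the smallest $z\in[n]$ such that $J_{a,a+z}\geq1$ for all $a\leq n-z$.

\begin{thm}\label{thm:rate}
Let $M$ be any SST matrix, assume (\ref{eq:kappa}), and fix $\delta\in(0,1/2)$.
\begin{enumerate}
\item If $\min_tJ_t\geq40$, then
\[
\frac1n\sum_{t=1}^{n-1}e^{-(1+\delta)J_t}\lesssim\R(M)\lesssim\frac1n\sum_{t=1}^{n-1}e^{-(1-\delta)J_t}.
\]
The upper bound is achieved by maximizing the likelihood over $\Sn$.
\item We always have $\R(M)\lesssim\rho$. If $J_{a,a+z}\leq C_0$ for all $a$ and all $z\leq\max(\rho-1,1)$, then $\R(M)\asymp\rho$.
\end{enumerate}
The implied constants depend only on $\kappa$, $\delta$ and $C_0$.
\end{thm}

If $J_{a,a+z}\leq C_0J_{b,b+z}$ for all $a,b,z$, the two parts cover every signal-to-noise ratio. The rate is then $\exp(-\Theta(J_1))$ when $J_1>1$ and $\rho$ otherwise. Hence the transition of \cite{CGZ} is not specific to the BTL model. Here are three examples.
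\begin{itemize}
\item In the BTL model with gap $\beta\in[1/n,1]$ and $\lambda\geq\beta$, we have $J_{a,a+z}\asymp\lambda\beta z^2$ for $z\leq1/\beta$. This gives the rates $\exp(-\Theta(\lambda\beta))$ and $(\lambda\beta)^{-1/2}$ of \cite{CGZ}.
\item If $M_{ab}=\frac12+\gamma\,\mathrm{sign}(b-a)$, then $J_{a,a+z}\asymp\lambda\gamma^2z$. The polynomial rate is $\min(n,1/(\lambda\gamma^2))$, as in \cite{MWR}.
\item If $M_{ab}=\frac12+\frac14\mathrm{sign}(b-a)|(b-a)/n|^{\alpha}$ with $0<\alpha<1/2$, then $J_{a,a+z}\asymp\lambda n(z/n)^{1+2\alpha}$. The rate is $n(\lambda n)^{-1/(1+2\alpha)}$ for $1/n\leq\lambda\leq n^{2\alpha}$, and $\exp(-\Theta(\lambda n^{-2\alpha}))$ beyond.
\end{itemize}

\begin{thm}\label{thm:exact}
Consider any sequence of SST models satisfying (\ref{eq:kappa}), and fix $\delta\in(0,1/2)$. If $\sum_te^{-(1-\delta)J_t}\to0$, then the maximum likelihood estimator equals $r^*$ with probability tending to one. If $\sum_te^{-(1+\delta)J_t}\to\infty$, then $\min_{r^*}\p(\wh r=r^*)\to0$ for every estimator $\wh r$.
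\end{thm}

In particular, when all $J_t$ are asymptotically equal, the threshold of exact recovery is $J_t=\log n$, whatever the comparison model.

\section{Model-Free Ranking Algorithms}\label{sec:alg}

\subsection{An Overview}

Suppose we have a \emph{template} $T$, where $T_{aj}$ is a guess of how well rank $a$ does against player $j$. We can then rank by maximizing $\sum_{i,j}Y_{ij}T_{\pi_ij}$ over $\pi$, which is a linear assignment problem. If the columns of $T$ are nonincreasing, the rearrangement inequality shows that $r^*$ maximizes the expected objective, however wrong $T$ is. A wrong template can thus reduce the signal, but it creates no bias.

The signal is lost when a column of $T$ drops in a different place from the corresponding column of $M$. Since there is no bias to pay, we protect against this by smoothing the template at all scales. The resulting ranking has an error that is a small \emph{fraction} of the error of the template. Refitting the template loses only a constant factor, so the iteration contracts.

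Iterative refinement is also the basis of \cite{MPW,LM,PCV,GCV}, which refine ordered partitions by tests. Our contraction analysis, uniform over the iterates, is in the spirit of \cite{GZ}. The new ingredients are the smoothed template and Lemma \ref{lem:key}.

\subsection{Details of the Alternating Algorithm}

\paragraph{Step 1: Screening.} Let $W_{(1)}\geq\cdots\geq W_{(n)}$ be the sorted scores and $\zeta=6\sqrt{\lambda n\log n}$. Call $\pi\in\Sn$ \emph{admissible} if $|W_i-W_{(\pi_i)}|\leq2\zeta$ for all $i$. Initialize $\sigma$ as the ranking by $W$, which is admissible.

\paragraph{Step 2: Regression.} Put $k_0=1+12n(1+\sqrt\lambda)\lceil\log_2n\rceil$. Let $\mathcal G$ be the set of matrices with values in $\{0,1/n,\dots,1\}$ that are constant on the members of some partition of $[n]^2$ into at most $k_0$ dyadic squares, each intersected with $[n]^2$. Compute
\[
\wh G\in\mathop{\rm argmin}_{G\in\mathcal G}\fn{Y/\lambda-G_{\sigma\sigma}}^2.
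\]
This is dyadic tree regression \cite{Donoho}. Dynamic programming over pairs consisting of a square and a number of pieces solves it in polynomial time.

\paragraph{Step 3: Smoothing.} Let the $j$th column of $U$ be the $\sigma_j$th column of $\wh G$, sorted in nonincreasing order. Extend any $g\in\mathbb R^n$ to the cycle $\mathbb Z_{2n}$ by $g(1-a)=g(a)$, and define
\[
(Sg)(a)=\sum_{j\in\mathbb Z_{2n}}h_j\,g(a+j),\qquad h_j=\frac1{1+|j|_{\circ}},
\]
where $|j|_\circ$ is the distance from $j$ to $0$ on the cycle. Apply $S$ to each column to obtain $T=SU$.

\paragraph{Step 4: Assignment.} Replace $\sigma$ by a maximizer of $\ip{Y}{T_{\pi\cdot}}$ over admissible $\pi$. This is a linear assignment problem with some forbidden edges.

\medskip
\noindent\textbf{Algorithm 1} runs Step 1 and then repeats Steps 2--4 for $\lceil4\log_2n\rceil$ rounds. It outputs $\wh r=\sigma$ and, after one more Step 2, $\wh M=\wh G_{\sigma\sigma}$. Its only inputs are $Y$ and $\lambda$.

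\begin{thm}\label{thm:alg}
There is an absolute constant $C$ such that for every SST matrix $M$, every $r^*$ and every $\lambda\leq n^2$, Algorithm 1 satisfies
\[
\E\sum_i\|M_{\wh r_i}-M_{r_i^*}\|^2+\E\fn{\wh M-M_{r^*r^*}}^2\leq C\Lambda(M)^4\Big(\frac n\lambda+\frac n{\sqrt\lambda}\Big)\log^4n.
\]
\end{thm}

\begin{cor}\label{cor:alg}
If $\lambda\leq1$, $\Lambda(M)\leq C_0$ and $\min_{a,b}M_{ab}\geq\kappa$, then $\R(M)\asymp\rho$ and
\[
\sup_{r^*}\E\K(\wh r,r^*)\lesssim\R(M)\log^4n,
\]
with constants depending only on $C_0$ and $\kappa$.
\end{cor}

\subsection{Statistical Properties of Each Step}

We label the players by their true ranks, so that $r^*$ is the identity. Put
\[
\D(\pi)=\lambda\fn{M_{\pi\cdot}-M}^2,\qquad H=n(1+\sqrt\lambda)\log^2n,\qquad\ell=\sum_jh_j\lesssim\log n.
\]
Theorem \ref{thm:alg} is trivial if $\lambda n<9\log n$, so we assume the opposite.

Let $B$ be a fixed matrix with entries in $[-1,1]$. A trial of the pair $\{i,j\}$ contributes $0$, $B_{ij}$ or $B_{ji}$ to $\ip YB$. Since $e^x\leq1+x+x^2$ for $|x|\leq1$,
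\begin{equation}
\log\E e^{t\ip ZB}\leq t^2\lambda\fn B^2\qquad\text{for }|t|\leq1.\label{eq:mgf}
\end{equation}
Let $\mathcal B$ consist of all matrices $G_{\sigma\sigma}-M$ and $(T_{\pi\cdot}-T)/\ell$, where $G\in\mathcal G$, $\sigma,\pi\in\Sn$, and $T$ is the template built from $(G,\sigma)$. Then $\log|\mathcal B|\lesssim H$. By (\ref{eq:mgf}) with the best $t$ for each $B$, and a union bound, the following event $\mathcal F$ has probability $1-O(n^{-8})$:
\begin{equation}
\max_i|W_i-\E W_i|\leq\zeta,\qquad|\ip ZB|\leq t\lambda\fn B^2+\frac{CH}t\quad\text{for all }B\in\mathcal B,\ t\in(0,1].\label{eq:F}
\end{equation}
The rest of the analysis is deterministic, so the data can be reused in every round.

\begin{lemma}[Regression]\label{lem:reg}
On $\mathcal F$, for every $\sigma$, both $\lambda\fn{\wh G_{\sigma\sigma}-M}^2$ and $\lambda\fn{U-M}^2$ are at most $C_1(\D(\sigma)+H)$, where $C_1\geq1$ is an absolute constant.
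\end{lemma}

The next inequality is the core of the analysis. It is applied to a column $f$ of $M$ and the corresponding column $g$ of $U$.

\begin{lemma}[Smoothing]\label{lem:key}
Let $f,g\in[0,1]^n$ be nonincreasing, let $A\geq1$ be an integer, and let $\pi\in\Sn$. Put $z=\max_i|\pi_i-i|$ and $z'=\min(9Az,n-1)$. Then
\begin{align*}
\|f-f\circ\pi\|^2\leq{}&\frac4A\|f-g\|^2+48A\ip{f}{Sg-(Sg)\circ\pi}\\
&+2z\Big[\big(f(1)-f(1+z')\big)^2+\big(f(n-z')-f(n)\big)^2\Big].
\end{align*}
\end{lemma}

The last term comes from the two ends of the ranking. It is controlled by Step 1 and the following Sobolev-type inequality.

\begin{lemma}[Boundary]\label{lem:sob}
For every SST matrix and $1\leq z\leq n/2$,
\[
z\min_a\|M_a-M_{a+z}\|^2\leq64\max_a\|M_a-M_{a+z}\|_1^2.
\]
\end{lemma}

\subsection{Analysis of Algorithm 1}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We work on $\mathcal F$. Let $\pi$ be the output of one round started from $\sigma$. Write $\Lambda=\Lambda(M)$ and $E=\lambda\fn{U-M}^2$. Summing Lemma \ref{lem:key} over the columns gives
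\begin{equation}
\D(\pi)\leq\frac4AE+48A\lambda\ip M{T-T_{\pi\cdot}}+2z\lambda\big(\|M_1-M_{1+z'}\|^2+\|M_{n-z'}-M_n\|^2\big).\label{eq:three}
\end{equation}

We start with the last term, assuming $z\geq1$. Each $W_{(a)}$ is within $\zeta$ of $\E W_a$. Hence the identity is admissible, and every admissible $\pi$ satisfies $\lambda\|M_i-M_{\pi_i}\|_1\leq4\zeta$ for all $i$. Put $z_0=\min(z,\lfloor n/2\rfloor)\geq z/2$. Then $\min_a\|M_a-M_{a+z_0}\|_1\leq4\zeta/\lambda$. We apply (\ref{eq:reg}) with $q=2$, then Lemma \ref{lem:sob}, then (\ref{eq:reg}) with $q=1$, and obtain
\[
\lambda z_0\max_a\|M_a-M_{a+z_0}\|^2\lesssim\Lambda^2\Big(\lambda\max_a\|M_a-M_{a+z_0}\|_1^2+n\Big)\lesssim\Lambda^4n\log n.
\]
By the triangle inequality, the last term of (\ref{eq:three}) is at most $CA^2\Lambda^4n\log n$.

For the middle term, let $B=(T_{\pi\cdot}-T)/\ell$. Since $\pi$ is a maximizer and the identity is admissible, (\ref{eq:F}) gives
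\[
\lambda\ip M{T-T_{\pi\cdot}}\leq\ell\ip ZB\leq\ell\big(t\lambda\fn B^2+CH/t\big).
\]
The operator $S/\ell$ is a contraction in $\ell_2$. The vector $((SM)_a-(SM)_b)/\ell$ is an average of differences of rows of $M$ at lags at most $|a-b|$. Its norm is therefore at most $\Lambda(\|M_a-M_b\|+\lambda^{-1/2})$. Writing $T=SM+S(U-M)$, we get
\[
\lambda\fn B^2\leq8E+4\Lambda^2(\D(\pi)+n).
\]

Take $t=1/(400A^2\Lambda^2\ell)$. Then (\ref{eq:three}) becomes
\[
\D(\pi)\leq\frac5AE+\frac12\D(\pi)+CA^3\Lambda^4H\log^2n.
\]
With $A=\lceil20C_1\rceil$, Lemma \ref{lem:reg} yields
\[
\D(\pi)\leq\tfrac12\D(\sigma)+C\Lambda^4H\log^2n.
\]
We always have $\D\leq\lambda n^2\leq n^4$, so $\D(\wh r)\lesssim\Lambda^4H\log^2n$ after $\lceil4\log_2n\rceil$ rounds. Lemma \ref{lem:reg} gives the same bound for $\lambda\fn{\wh M-M}^2$. The event $\mathcal F^c$ adds $O(n^{-4})$ to both expectations.
\end{proof}

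\begin{proof}[Proof of Corollary \ref{cor:alg}]
Here $J_{ab}\asymp\lambda\|M_a-M_b\|^2$. For each $z<\rho$, some $J_{b,b+z}$ is below $1$. Also $\sum_t\|M_t-M_{t+1}\|^2\leq n$, so some $J_t$ is $O(1)$. By (\ref{eq:reg}), the second part of Theorem \ref{thm:rate} applies and $\R(M)\asymp\rho$.

The vectors $M_t-M_{t+1}$ are nonnegative, so squared distances are superadditive along the ranking. Hence $\lambda\|M_a-M_b\|^2\gtrsim\lfloor|a-b|/\rho\rfloor$. By (\ref{eq:DG}), $\K(\wh r,r^*)\lesssim\rho(1+\D(\wh r)/n)$, and Theorem \ref{thm:alg} completes the proof.
\end{proof}

\subsection{Exact Optimality for Smooth Models}

Now suppose that
\begin{equation}
M_{ab}=f(\theta_a,\theta_b),\qquad1=\theta_1>\cdots>\theta_n=0,\qquad\frac1{C_0n}\leq\theta_a-\theta_{a+1}\leq\frac{C_0}n.\label{eq:smooth}
\end{equation}
The function $f:[0,1]^2\to(0,1)$ is fixed and continuously differentiable, with $f(x,y)+f(y,x)=1$. Its derivative $\dot f=\partial f/\partial x$ satisfies $\dot f\geq0$ and $\int_0^1\dot f(x,y)\,dy>0$ for all $x$. Neither $f$ nor $\theta$ is known. Following the classical idea of adaptive estimation \cite{Stone}, we learn the score function from the data.

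\medskip
\noindent\textbf{Algorithm 2.} Put $d=n\lambda$ and $m=\lceil\min(d,n)^{1/10}\rceil$. For each $i<j$, define $R_{ij}=1-R_{ji}$ as follows.
\begin{enumerate}
\item If $|W_i-W_j|>d/m$, set $R_{ij}=\ind{W_i>W_j}$.
\item Otherwise, sort the other $n-2$ players by their wins among themselves. Cut the list into $m$ leagues $S_1,\dots,S_m$ of prescribed sizes differing by at most one. Let $\wh F_{st}$ be the average of $Y/\lambda$ over $S_s\times S_t$, and choose $s\in[m-1]$ to minimize $|W_i/d-m^{-1}\sum_t\wh F_{st}|$. Set $R_{ij}=\ind{Q_s>0}$, where, with the convention $x/0=0$,
\[
Q_s=\sum_{t=1}^m(\wh F_{st}-\wh F_{s+1,t})\sum_{k\in S_t}\left(\frac{Y_{ik}-Y_{jk}}{\wh F_{st}}-\frac{Y_{ki}-Y_{kj}}{1-\wh F_{st}}\right).
\]
\end{enumerate}
Output the ranking $\wh r$ by decreasing $\sum_{j\neq i}R_{ij}$.

\begin{thm}\label{thm:smooth}
Assume (\ref{eq:smooth}), $n\to\infty$ and $n\lambda\to\infty$. Define $\Psi(\gamma)=\frac1n\sum_{a<b}\Phi(-\gamma\sqrt{2J_{ab}})$. For every fixed $\delta\in(0,1/2)$ and all large $n$, Algorithm 2 satisfies
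\[
(1-\delta)\Psi(1+\delta)\leq\R(M)\leq\sup_{r^*}\E\K(\wh r,r^*)\leq(1+\delta)\Psi(1-\delta).
\]
\end{thm}

In this model $J_{ab}\asymp\lambda(b-a)^2/n$. If $\lambda/n\to\infty$, Algorithm 2 therefore attains the optimal exponent and the threshold of Theorem \ref{thm:exact}. If $\lambda=O(n)$, then $\Psi(1\pm\delta)=(1+O(\delta))\Psi(1)$. The risk is then $(1+o(1))\R(M)$, and $\Psi(1)$ is the exact curve of the transition. For equally spaced $\theta$ and $\lambda=o(n)$, it simplifies to
\[
\R(M)=(1+o(1))\sqrt{\frac n{\pi\lambda}}\int_0^1\left(\int_0^1\frac{\dot f(x,y)^2}{f(x,y)(1-f(x,y))}\,dy\right)^{-1/2}dx.
\]

\section{Discussion}\label{sec:disc}

We have found the fundamental limits of full ranking under the SST model, and two broad settings in which they are attained efficiently without knowing the model. Some assumption is necessary for adaptation, as the following example shows.

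Take $p=1$, $L=n^2$ and $M_{ab}=\frac12+\frac{b-a}{8n}$ for $a,b\geq2$. Let $M_{12}=\frac12$ and $M_{1b}=M_{2b}+\frac{\xi_b}{8n}$ for $b\geq3$, where the $\xi_b$ are independent Bernoulli$(n^{-2/3})$ variables. With high probability $\min_tJ_t\gtrsim n^{1/3}$, so an estimator that knows $M$ recovers $r^*$ exactly. However, the $\chi^2$-divergence of the mixture over $\xi$ from the model with $\xi=0$ is at most $(1+Cn^{-4/3})^n-1=o(1)$. The top two players are exchangeable when $\xi=0$. Without $M$, they cannot be ordered better than by chance.

Several questions are not settled here. We have no efficient algorithm that attains the exponent of Theorem \ref{thm:rate} for every known $M$. Theorem \ref{thm:alg} loses logarithmic factors, and it does not resolve the computational question for the whole SST class. Theorem \ref{thm:smooth} assumes a bounded range of skills. Finally, when $L>1$ and $p<1$, the design of \cite{CGZ} puts all $L$ games on one fixed random graph, and our proofs do not cover that case.

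\section{Proofs}\label{sec:pf}

We use two known inequalities. The \emph{rearrangement inequality} states that for convex $\varphi$, the sum $\sum_k\varphi(x_k-y_k)$ is smallest when $x$ and $y$ are sorted in the same order. \emph{Finner's inequality} \cite{Finner} concerns nonnegative functions $g_I$ of independent random variables. If each variable is an argument of at most two of the functions, then $\E\prod_Ig_I\leq\prod_I(\E g_I^2)^{1/2}$.

\subsection{Proofs of Theorem \ref{thm:rate} and Theorem \ref{thm:exact}}

Let $P$ and $P'$ be the laws of the data under two rankings that differ by exchanging ranks $a$ and $b$. Put $\alpha_{ab}=\sum\min(P,P')$ and $\Gamma=\log(P'/P)$.

\begin{lemma}\label{lem:lower}
We have $\R(M)\geq\frac1{2n}\sum_{a<b}\alpha_{ab}$. Under (\ref{eq:kappa}),
\[
2P(\Gamma\geq0)\geq\alpha_{ab}\geq\exp\big(-J_{ab}-\sqrt{2J_{ab}/\kappa}\big).
\]
\end{lemma}
\begin{proof}
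The first bound is the reduction of \cite{CGZ}. Let $r^*$ be uniform. For players $i<j$ and ranks $a<b$, there are $(n-2)!$ rankings with $(r_i,r_j)=(a,b)$. Pair each with the ranking obtained by exchanging $i$ and $j$. The two probabilities of misordering $i$ and $j$ add up to at least $\alpha_{ab}$, and $\binom n2(n-2)!/n!=1/2$.

Exchanging the two players interchanges $P$ and $P'$. Thus $\alpha_{ab}=P(\Gamma\geq0)+P(\Gamma>0)$, and $\Gamma$ is symmetric under the product measure $\wt P=e^{J_{ab}}\sqrt{PP'}$. Moreover,
\begin{equation}
\alpha_{ab}=e^{-J_{ab}}\,\wt\E e^{-|\Gamma|/2}\geq\exp\Big(-J_{ab}-\tfrac12(\wt\E\Gamma^2)^{1/2}\Big).\label{eq:tilt}
\end{equation}
Consider one trial, with laws $q,q'$ and affinity $\omega=\sum\sqrt{qq'}$. Since $1-\omega$ is at most the total variation distance, (\ref{eq:kappa}) gives $\omega\geq\kappa$. We have $xy\log^2(x/y)\leq(x-y)^2$, so this trial contributes at most $8(1-\omega)/\omega\leq8\log(1/\omega)/\kappa$ to the variance of $\Gamma$ under $\wt P$. Hence $\wt\E\Gamma^2\leq8J_{ab}/\kappa$.
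\end{proof}

For $\pi\in\Sn$, let $\inv(\pi)$ be its number of inversions, and put
\[
c_t=|\{i\leq t:\pi_i>t\}|,\qquad\B(\pi)=\sum_{i<k}\B(M_{ik},M_{\pi_i\pi_k}).
\]
Exactly $c_t$ players cross the cut between $t$ and $t+1$ in each direction. By (\ref{eq:DG}), $\inv(\pi)\leq2\sum_tc_t$. Note that $\B(u,v)=\varphi(\arcsin\sqrt u-\arcsin\sqrt v)$, where $\varphi(x)=-L\log(1-p+p\cos x)$ is even and convex with $\varphi(0)=0$. So the rearrangement inequality applies to $\B$, and $\B(u,w)\geq\B(u,v)+\B(v,w)$ for $u\geq v\geq w$.

\begin{lemma}\label{lem:half}
We have $\B(\pi)\geq\frac12\sum_tc_tJ_t$. At most $4^{\sum_tc_t}$ permutations have a given sequence $(c_t)$.
\end{lemma}
\begin{proof}
Let $v_a$ be row $a$ of $M$ with the diagonal entry deleted. Each $v_a$ is sorted, and $v_a\geq v_{a+1}$ entrywise. By (\ref{eq:J}), $\sum_l\B(v_t(l),v_{t+1}(l))\geq J_t/2$. Rearrangement and superadditivity give
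\[
\sum_{k\neq i}\B(M_{ik},M_{\pi_i\pi_k})\geq\sum_l\B(v_i(l),v_{\pi_i}(l))\geq\frac12\sum_{\min(i,\pi_i)\leq t<\max(i,\pi_i)}J_t.
\]
Summing over $i$ yields $2\B(\pi)\geq\sum_tc_tJ_t$.

For the count, scan the indices in increasing order. After index $t$, there are $c_t$ unmatched players and $c_t$ unmatched ranks. Player $t+1$ takes one of these ranks or none, and rank $t+1$ takes one of these players or none. If both take none, $c_{t+1}$ determines whether $t+1$ is a fixed point. There are at most $(1+c_t)^2\leq4^{c_t}$ choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate} (exponential rate)]
The lower bound follows from Lemma \ref{lem:lower}. For the upper bound, let $r^*$ be the identity and put $\Sigma=\sum_te^{-(1-\delta)J_t}$. The maximum likelihood estimator satisfies $\p(\wh r=\pi)\leq e^{-\B(\pi)}$. By Jensen's inequality,
\begin{equation}
\E\,\inv(\wh r)\leq\log\sum_{\pi\in\Sn}e^{\inv(\pi)-\B(\pi)}.\label{eq:logZ}
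\end{equation}
Let $m=\lceil2/\delta\rceil$. Below, $C_m$ denotes constants depending only on $m$.

\emph{A fixed partition.} Partition $[n]$ into intervals, and consider the permutations $\pi$ that preserve each interval. Let $\pi_I$ agree with $\pi$ on the interval $I$ and with the identity elsewhere. Let $x_{II'}(\pi_I)$ be the part of the sum $(1-\delta)\B(\pi_I)$ that comes from pairs with one player in $I$ and the other in $I'$, where $I'=I$ is allowed. For $I\neq I'$, rearranging within each row shows that
\[
(1-\delta)\sum_{i\in I,k\in I'}\B(M_{ik},M_{\pi_i\pi_k})\geq x_{II'}(\pi_I).
\]
By symmetry, the left side is also at least $x_{I'I}(\pi_{I'})$.

Attach an independent standard exponential variable $X_{II'}$ to each unordered pair $\{I,I'\}$, including $I=I'$. Let $\mathcal A(\pi_I)$ be the event that $X_{II'}\geq x_{II'}(\pi_I)$ for all $I'$. Then
\[
\p(\mathcal A(\pi_I))=e^{-(1-\delta)\B(\pi_I)},\qquad\p\Big(\bigcap_I\mathcal A(\pi_I)\Big)\geq e^{-(1-\delta)\B(\pi)}.
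\]
Define $g_I=\sum_{\pi_I}e^{\inv(\pi_I)}\ind{\mathcal A(\pi_I)}$. Each $X_{II'}$ enters at most two of these functions, so Finner's inequality gives
\begin{equation}
\sum_\pi e^{\inv(\pi)-(1-\delta)\B(\pi)}\leq\E\prod_Ig_I\leq\prod_I(\E g_I^2)^{1/2}.\label{eq:finner}
\end{equation}

A nontrivial $\pi_I$ is either an adjacent exchange or has $\sum_tc_t\geq2$. In both cases $\B(\pi_I)\geq\min_{t,t+1\in I}J_t$, using Lemma \ref{lem:half} in the second. If $|I|\leq m$, then $g_I\leq C_m$, and $g_I=1$ unless $\mathcal A(\pi_I)$ occurs for a nontrivial $\pi_I$. Hence
\[
(\E g_I^2)^{1/2}\leq\exp\Big(C_m\sum_{t,t+1\in I}e^{-(1-\delta)J_t}\Big)\qquad\text{if }|I|\leq m.
\]
For any $I$, the triangle inequality, Lemma \ref{lem:half} and $J_t\geq40$ give
\[
(\E g_I^2)^{1/2}\leq\prod_{t,t+1\in I}\sum_{c\geq0}\big(4e^{2-J_t/8}\big)^c\leq2^{|I|}.
\]
So (\ref{eq:finner}) is at most $2^Ne^{C_m\Sigma}$, where $N$ is the total length of the intervals longer than $m$.

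\emph{Choice of the partition.} Let $\mathcal T_j=\{t\in[n-1]:t\equiv j\bmod m\}$. For each $\pi\in\Sn$, Lemma \ref{lem:half} provides a $j\in[m]$ with $\sum_{t\in\mathcal T_j}c_tJ_t\leq\delta\B(\pi)$. Put $V=\{t\in\mathcal T_j:c_t>0\}$. Then
\[
e^{-\B(\pi)}\leq e^{-(1-\delta)\B(\pi)}\prod_{t\in V}e^{-J_t}.
\]
Moreover, $\pi$ preserves the partition with cuts at $\mathcal T_j\setminus V$, and this partition has $N\leq2m|V|$. We sum over $j$ and $V$, removing the identity from the terms with $V=\varnothing$:
\[
\sum_{\pi\neq\rm id}e^{\inv(\pi)-\B(\pi)}\leq\sum_{j=1}^m\Big[e^{C_m\Sigma}\prod_{t\in\mathcal T_j}(1+4^me^{-J_t})-1\Big]\leq m\big(e^{C_m'\Sigma}-1\big)\leq e^{mC_m'\Sigma}-1.
\]
By (\ref{eq:logZ}), $n\E\K(\wh r,r^*)\leq mC_m'\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate} (polynomial rate)]
The lower bound follows from Lemma \ref{lem:lower}, since at least $cn\rho$ pairs have $J_{ab}\leq C_0$. For the upper bound we use the method of testing on a net \cite{Birge}, with the test statistic of \cite{BB}. Let $N=\sqrt{\lambda M}$ entrywise, and define
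\[
D_{ab}^2=\sum_k\big[(N_{ak}-N_{bk})^2+(N_{ka}-N_{kb})^2\big],\qquad d(\pi,\pi')=\fn{N_{\pi\pi}-N_{\pi'\pi'}}.
\]
Rearrangement and the triangle inequality give
\begin{equation}
\tfrac12\sum_iD^2_{\pi_i\pi_i'}\leq d(\pi,\pi')^2\leq2\sum_iD^2_{\pi_i\pi_i'}.\label{eq:equiv}
\end{equation}
The quantity $D_{ab}^2$ is superadditive along the ranking. Also $D_{ab}^2\geq\kappa J_{ab}$, because $\log(1/\omega)\leq(1-\omega)/\kappa$ for $\omega\in[\kappa,1]$. Hence $D_{ab}^2\geq\kappa\lfloor|a-b|/\rho\rfloor$. By (\ref{eq:DG}) and (\ref{eq:equiv}), it suffices to find $\wh r$ with $\E d(\wh r,r^*)^2\lesssim n$.

Cut $[n]$ into consecutive cells, starting a new cell at the first rank whose $D$-distance from the start of the current cell exceeds $1$. Ranks in one cell have $D^2\leq1$, and ranks in cells $j,j'$ have $D^2\geq|j-j'|-1$. Let $\mathcal N$ contain one permutation for each possible assignment of the players to cells. Some $\pi^0\in\mathcal N$ has $d(\pi^0,r^*)^2\leq2n$. For every constant $c>0$, (\ref{eq:equiv}) gives
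\begin{equation}
\sum_{\pi\in\mathcal N}e^{-cd(\pi,\pi^0)^2}\leq\Big(\sum_{j\in\mathbb Z}e^{-c(|j|-1)/2}\Big)^n\leq e^{Cn}.\label{eq:net}
\end{equation}

For a trial with laws $q$ under $\pi$ and $q'$ under $\pi'$, let $\psi=(\sqrt{q'}-\sqrt q)/(\sqrt{q'}+\sqrt q)$, with $0/0=0$. Say that $\pi'$ \emph{beats} $\pi$ if the sum of $\psi$ over the observed trials is nonnegative. Pointwise,
\[
|\psi|\leq1,\qquad\sqrt q\,|\psi|\leq|\sqrt{q'}-\sqrt q|,\qquad4q\psi\leq q'-q-(\sqrt{q'}-\sqrt q)^2.
\]
Put $x=d(\pi,\pi')$ and $y=d(\pi,r^*)$, and note that $x^2$ is the sum of $(\sqrt{q'}-\sqrt q)^2$ over all trials and outcomes. Write the true law of a trial as $(\sqrt q+\epsilon)^2$ and apply Cauchy--Schwarz. The statistic has mean at most $-x^2/4+2xy+y^2$ and variance at most $2x^2+2y^2$. If $x\geq20y$, Bernstein's inequality shows that $\pi'$ beats $\pi$ with probability at most $e^{-cx^2}$.

Let $\chi(\pi)=\max\{d(\pi,\pi'):\pi'\in\mathcal N\text{ beats }\pi\}$, and let $\wh r$ minimize $\chi$ over $\mathcal N$. One of $\wh r$ and $\pi^0$ beats the other, so $d(\wh r,\pi^0)\leq\chi(\pi^0)$. By (\ref{eq:net}), $\p(\chi(\pi^0)^2\geq u)\leq e^{Cn-cu/2}$ for $u\geq800n$. Thus $\E d(\wh r,r^*)^2\lesssim n$.
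\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The first claim follows from Theorem \ref{thm:rate} and $\p(\wh r\neq r^*)\leq n\E\K(\wh r,r^*)$.

For the second, let $r^*$ be uniform, and restrict $t$ to the parity class that carries at least half of the sum. Let $X_t$ indicate that exchanging the players of ranks $t$ and $t+1$ does not decrease the likelihood, and let $X=\sum_tX_t$. Lemma \ref{lem:lower} gives $\E X\to\infty$. Given $r^*$, each trial affects at most two of the $X_t$. By Finner's inequality,
\[
\E e^{-X}\leq\prod_t\big(1-(1-e^{-2})\E X_t\big)^{1/2}\to0.
\]
The posterior mass of $r^*$ is at most $1/(1+X)$. Hence every estimator satisfies $\p(\wh r=r^*)\leq\epsilon+\p(1+X<1/\epsilon)=\epsilon+o(1)$ for each $\epsilon>0$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:reg}, Lemma \ref{lem:key} and Lemma \ref{lem:sob}}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
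Start from the smallest dyadic square containing $[n]^2$. Split a square of side $2^j$ whenever the oscillation of $M$ on it exceeds $2^{-j}/(1+\sqrt\lambda)$. The squares of side $2^j$ form at most $4n2^{-j}$ antidiagonals. By monotonicity, the oscillations along each antidiagonal sum to at most $1$. So there are at most $4n(1+\sqrt\lambda)$ splits per level, and at most $k_0$ final squares. Rounding one entry of $M$ in each square gives $G^\circ\in\mathcal G$ with $\lambda\fn{G^\circ-M}^2\leq2k_0+2\lambda\lesssim H$.

Let $\wh B=\wh G_{\sigma\sigma}-M$ and $B^\circ=G^\circ_{\sigma\sigma}-M$. The definition of $\wh G$ gives $\lambda\fn{\wh B}^2\leq\lambda\fn{B^\circ}^2+2\ip Z{\wh B-B^\circ}$. By (\ref{eq:F}) with $t=1/4$, we get $\lambda\fn{\wh B}^2\leq3\lambda\fn{B^\circ}^2+CH$. Since $M_{ab}+M_{ba}=1$, we also have $\fn{B^\circ}\leq\fn{G^\circ-M}+2\fn{M_{\sigma\cdot}-M}$. This proves the first bound.

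Sorting a column can only bring it closer to a nonincreasing column. Therefore
\[
\fn{U-M}\leq\fn{\wh G_{\sigma\sigma}-M_{\sigma\cdot}}\leq\fn{\wh B}+\fn{M_{\sigma\cdot}-M},
\]
which proves the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
For $0\leq t\leq n$, let $e_t$ be the indicator vector of $\{1,\dots,t\}$. Define
\[
c(t,u)=\ip{e_t}{e_u-e_u\circ\pi}=\begin{cases}|\{i\leq t:\pi_i>u\}|,&t\leq u,\\|\{i>t:\pi_i\leq u\}|,&t\geq u.\end{cases}
\]
The function $c(t,\cdot)$ is $1$-Lipschitz and does not increase as $u$ moves away from $t$. If $c(t,u)\geq1$, then $t,u\in[n-1]$ and $|t-u|+c(t,u)\leq z$.

The extension of $e_v$ to the cycle is the indicator of $\{1-v,\dots,v\}$. Hence $(Se_v)(u)-(Se_v)(u+1)=h_{u-v}-h_{u+v}\geq0$ for $u\in[n-1]$, and
\[
s(t,v):=\ip{e_t}{Se_v-(Se_v)\circ\pi}=\sum_{u=1}^{n-1}(h_{u-v}-h_{u+v})\,c(t,u)\geq0.
\]
Let $F(x)=|\{a:f(a)>x\}|$ and $G(y)=|\{a:g(a)>y\}|$. Then $f=\int_0^1e_{F(x)}dx$ and $g=\int_0^1e_{G(y)}dy$, so
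\begin{align}
\|f-f\circ\pi\|^2&=2\iint c(F(x),F(x'))\,dx\,dx',\label{eq:layer1}\\
\ip f{Sg-(Sg)\circ\pi}&=\iint s(F(x),G(y))\,dx\,dy.\label{eq:layer2}
\end{align}

Fix $x,x'$ and put $y=(x+x')/2$, $t=F(x)$, $t'=F(x')$, $v=G(y)$ and $m=c(t,t')$. Let $t_0$ be the point between $t$ and $t'$ that is closest to $v$, and let $D=|v-t_0|$. We claim that
\begin{equation}
m\leq\frac DA+12A\,s(t,v)+z\,\ind{1\leq t,t'\leq z'}+z\,\ind{n-z'\leq t,t'\leq n-1}.\label{eq:claim}
\end{equation}
This is clear unless $m\geq1$, $D\leq Am$ and $8Az\leq t\leq n-8Az$. In that case, consider the integers $u$ with $|u-t_0|\leq m/2$. There are at least $m$ of them, and each satisfies
\[
c(t,u)\geq c(t,t_0)-\frac m2\geq\frac m2,\qquad1+|u-v|\leq3Am,\qquad|u+v|_\circ\geq\min(u,n-u)\geq7Am.
\]
The last bound uses $|u-t|\leq z$ and $m\leq z$. It follows that
\[
s(t,v)\geq m\cdot\frac m2\Big(\frac1{3Am}-\frac1{7Am}\Big)\geq\frac m{12A},
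\]
which proves (\ref{eq:claim}).

We now integrate (\ref{eq:claim}) over $(x,x')$. Since $dx'=2\,dy$ for fixed $x$, the integral of $s(t,v)$ is at most twice (\ref{eq:layer2}). For $x'<x$,
\[
D=|\{a:g(a)\leq y,\ x<f(a)\}|+|\{a:f(a)\leq x',\ y<g(a)\}|.
\]
Each $a$ is counted on a set of pairs $x'<x$ of measure at most $(f(a)-g(a))^2$. By symmetry, $\iint D\leq2\|f-g\|^2$. The two indicators integrate to $(f(1)-f(1+z'))^2$ and $(f(n-z')-f(n))^2$. The result follows from (\ref{eq:layer1}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sob}]
Partition $[n]$ into intervals with lengths in $[2z,4z)$, and put $O_{II'}=\sum_{k\in I'}(M_{\min I,k}-M_{\max I,k})$. Fix a block $I\times I'$ and a level $x$, and let $V_{ak}=\ind{M_{ak}>x}$ on this block. Suppose that $V$ has $\alpha$ nonconstant columns and $\alpha'$ nonconstant rows. Let $N$ count the pairs $(a,k)$ with $a,a+z\in I$, $k\in I'$ and $V_{ak}\neq V_{a+z,k}$.

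If $V$ has both a constant row and a constant column, then all constant rows and columns share one value. The other value occurs at most $\alpha\alpha'$ times, so $N\leq2\alpha\alpha'$. Otherwise $\alpha+\alpha'\geq2z$, and monotonicity gives $N\leq z\alpha$. In both cases $\sqrt N\leq\alpha+\alpha'$.

The integrals of $\alpha$ and $\alpha'$ over $x$ are $O_{II'}$ and $O_{I'I}$. By Minkowski's inequality,
\[
\sum_{a,a+z\in I}\sum_{k\in I'}(M_{ak}-M_{a+z,k})^2\leq(O_{II'}+O_{I'I})^2.
\]
Each $I$ contains at least $z$ pairs $(a,a+z)$. Summing over $I$ and $I'$ gives
\[
\sum_Iz\min_a\|M_a-M_{a+z}\|^2\leq4\sum_I\Big(\sum_{I'}O_{II'}\Big)^2\leq4\sum_I\Big(4\max_a\|M_a-M_{a+z}\|_1\Big)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

We label the players by their true ranks. Constants may depend on $f$ and $C_0$, and all $o(1)$ terms are uniform over the pairs considered. For $i<j$, put $\Delta=\theta_i-\theta_j$ and
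\[
I_i=\sum_{k\neq i}\frac{\dot f(\theta_i,\theta_k)^2}{M_{ik}M_{ki}}\asymp n.
\]
The assumptions imply $\E W_i-\E W_j\asymp d\Delta$ and $J_{ij}\asymp d\Delta^2$. A Taylor expansion gives $J_{ij}=(1+o(1))\lambda I_i\Delta^2/4$ when $\Delta\to0$. Consequently $\Psi(1)\gtrsim n/\sqrt d$ if $d\leq n^2$, and $\Psi(1)\gtrsim e^{-Cd/n^2}$ otherwise. In both cases, for any constant $c>0$ and any $A_n\to\infty$,
\begin{equation}
ne^{-cd/m^2}+\frac1n\sum_{i<j}e^{-A_nJ_{ij}}=o(\Psi(1)).\label{eq:negl}
\end{equation}
Below, $J_0$ is a large constant depending on $\delta$.

\emph{Lower bound.} Suppose that $J_{ij}\leq J_0$. Under the measure $\wt P$ in (\ref{eq:tilt}), $\Gamma$ is a sum of independent terms of size $O(\Delta)$. It has mean zero and variance $(8+o(1))J_{ij}$. Since $\Delta/\sqrt{J_{ij}}\asymp d^{-1/2}\to0$, the central limit theorem and (\ref{eq:tilt}) give $\alpha_{ij}=(2+o(1))\Phi(-\sqrt{2J_{ij}})$. If $J_{ij}>J_0$, then Lemma \ref{lem:lower} gives $\alpha_{ij}\geq2\Phi(-(1+\delta)\sqrt{2J_{ij}})$. The first part of Lemma \ref{lem:lower} now proves the lower bound.

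\emph{An oracle ranking.} Let $\wt r$ rank the players by
\[
\wt\theta_i=\theta_i+\frac1{\lambda I_i}\sum_{k\neq i}\dot f(\theta_i,\theta_k)\Big(\frac{Y_{ik}}{M_{ik}}-\frac{Y_{ki}}{M_{ki}}\Big),
\]
and let $\wt R_{ij}=\ind{\wt r_i<\wt r_j}$. The variable $X_{ij}=\wt\theta_i-\wt\theta_j$ equals $\Delta$ plus a sum of independent centered terms of size $O(1/d)$. Its variance is $O(1/d)$, and equals $(1+o(1))\Delta^2/(2J_{ij})$ when $\Delta\to0$.

Lemma 4.1 of \cite{CGZ} states that the ranking by the row sums of $R$ satisfies $\K(\wh r,r)\leq\frac8n\sum_{i<j}\ind{R_{ij}\neq\ind{r_i<r_j}}$ for every $r\in\Sn$. To preserve the leading constant, we apply it with $r=\wt r$:
\begin{equation}
n\E\K(\wh r,r^*)\leq\sum_{i<j}\Big[\p(X_{ij}\leq0)+8\,\p(R_{ij}\neq\wt R_{ij})\Big].\label{eq:agg}
\end{equation}

\emph{The learned weights.} Fix $i<j$. Let $\mathcal E$ be the event that $|\sum_{(k,l)\in V\times V'}Z_{kl}|\leq\lambda n^2/m^4$ for all $V,V'\subset[n]\setminus\{i,j\}$. By (\ref{eq:mgf}),
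\[
\p(\mathcal E^c)\leq2\cdot4^ne^{-nd/(4m^8)}\leq e^{-cd/m^2}.
\]
On $\mathcal E$, the vector of scores of the other players is within $2\lambda n^2/m^4$ of its mean in $\ell_1$. Sorting is a contraction in $\ell_1$, and consecutive means differ by at least $c\lambda$. So the total displacement of these players is $O(n^2/m^4)$. Since $f$ is Lipschitz, $\wh F_{st}$ is within $O(m^{-2})$ of the average of $M$ over the true leagues $s$ and $t$.

Call $s\in[m-1]$ \emph{near} if $|s-im/n|\leq C$. For a near $s$ and any $k$ in the true league $t$, the uniform continuity of $\dot f$ gives
\begin{equation}
\wh F_{st}=f(\theta_i,\theta_k)+o(1),\qquad\wh F_{st}-\wh F_{s+1,t}=\gamma_s\big(\dot f(\theta_i,\theta_k)+o(1)\big).\label{eq:weights}
\end{equation}
Here $\gamma_s\asymp1/m$ is the difference between the average skills of the true leagues $s$ and $s+1$. By the bound on the displacement, (\ref{eq:weights}) also holds for all but $o(n)$ players $k$ when $t$ is defined by $k\in S_t$.

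Suppose that $\Delta\leq C/m$. Condition on the trials that involve neither $i$ nor $j$. These determine $\mathcal E$, the leagues and $\wh F$. On $\mathcal E$ and for a near $s$, consider
\[
Q_s/(\gamma_s\lambda I_i)-X_{ij}.
\]
This is an affine function of the counts that involve $i$ or $j$. By (\ref{eq:weights}), its mean is $o(\Delta)$, its coefficients are $O(1/d)$, and their squares sum to $o(n/d^2)$. So its variance is $o(1/d)$. Since $\Delta\to0$, Bernstein's inequality provides $\eta\to0$ and $A_n\to\infty$ such that it exceeds $\eta\Delta$ in absolute value with probability at most $2e^{-A_nJ_{ij}}$.

\emph{Comparison with the oracle.} Outside an event of probability $Ce^{-cd/m^2}$, the event $\mathcal E$ holds and both $W_i$ and $W_j$ are within $d/(4m)$ of their means. If the first rule of Algorithm 2 is then used, $R_{ij}$ is correct and $\Delta\geq c/m$. For such $\Delta$, the oracle $\wt R_{ij}$ is wrong with probability at most $e^{-cd/m^2}$. If the second rule is used, then $\Delta\leq C/m$ and the selected $s$ is near, whichever of the two scores was used to select it. There are $O(1)$ near values of $s$. Therefore,
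\[
\p(R_{ij}\neq\wt R_{ij})\leq\p(|X_{ij}|\leq\eta\Delta)+Ce^{-A_nJ_{ij}}+Ce^{-cd/m^2}.
\]
By (\ref{eq:negl}), the last two terms contribute $o(\Psi(1))$ to the risk in (\ref{eq:agg}).

It remains to bound $\p(X_{ij}\leq0)+8\,\p(|X_{ij}|\leq\eta\Delta)$. There are three cases.
\begin{itemize}
\item If $\Delta>1/m$, it is at most $9e^{-cd/m^2}$, which is again negligible.
\item If $\Delta\leq1/m$ and $J_{ij}\leq J_0$, the central limit theorem shows that it equals $(1+o(1))\Phi(-\sqrt{2J_{ij}})$.
\item If $\Delta\leq1/m$ and $J_{ij}>J_0$, Bernstein's inequality bounds it by $9e^{-(1-o(1))J_{ij}}\leq\Phi(-(1-\delta)\sqrt{2J_{ij}})$.
\end{itemize}
Summing over the pairs gives $\E\K(\wh r,r^*)\leq(1+o(1))\Psi(1-\delta)$. \qed

\end{document}
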